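\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bd}{\mathbf d}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Residues and the stability of logarithmic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Logarithmic forms - Projective foliations - Residues - Moduli spaces.}
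\subjclass[2020]{14D20, 37F75, 14B10, 32S65.}

\begin{document}

\begin{abstract}
We give a short proof of Gargiulo Acea's theorem that logarithmic $2$-forms with
$2$-balanced degrees fill generically reduced irreducible components of the space
of codimension two foliations on $\PP^n$. We pull a Zariski tangent vector back to
each polar hypersurface, where it is closed for a twisted differential, and
integrate it by taking residues. The same argument yields generically reduced
components for arbitrary degrees and every codimension $q\le n-2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Logarithmic forms are one of the main sources of irreducible components of the
scheme $\cF_q(d,\PP^n)$ of codimension $q$ foliations on complex projective space.
The aim of this article is to compute, as directly as possible, the tangent space
of that scheme at such a form.

Throughout, $1\le q\le n-2$, $m\ge q+2$, and $\bd=(d_1,\dots,d_m)$ is a vector of
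positive integers with sum $d$. Take homogeneous polynomials $F_1,\dots,F_m$ of
these degrees in $n+1$ variables, and a $q$-dimensional subspace $L$ of
$\{u\in\CC^m:\sum d_iu_i=0\}$, with Pl\"ucker coordinates $\lambda_I$. The form
\[
\omega=F_1\cdots F_m\sum_{I=\{i_1<\dots<i_q\}}\lambda_I\,
\frac{dF_{i_1}}{F_{i_1}}\wedge\dots\wedge\frac{dF_{i_q}}{F_{i_q}}
\]
defines a foliation when the data are general. We write $\rho$ for the rational map
$(L,F_1,\dots,F_m)\mapsto[\omega]$, and $\cL_q(\bd,n)$ for the closure of its image
in $\cF_q(d,\PP^n)$.

The vector $\bd$ is \emph{$2$-balanced} if $d_i+d_j<\sum_{k\ne i,j}d_k$ whenever
$i\ne j$. For $q=2$, let $\cU_2(\bd)$ be the set of parameters such that the
hypersurfaces $F_i=0$ are smooth and cross normally, and such that
$\lambda_{ij}\ne0$ and $\lambda_{ij}-\lambda_{ik}\pm\lambda_{jk}\ne0$ for distinct
indices. The following is the main theorem of \cite{GA}.

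\begin{introthm}[Gargiulo Acea]\label{thmGA}
Let $n,m>3$ and let $\bd$ be $2$-balanced. Then $\cL_2(\bd,n)$ is a generically
reduced irreducible component of $\cF_2(d,\PP^n)$, and this scheme is reduced at
every point of $\rho(\cU_2(\bd))$.
\end{introthm}

We obtain it as a case of Theorem \ref{main}, which shows that $\cL_q(\bd,n)$ is a
generically reduced component for all $q$ and $\bd$ as above. The extra generality
costs no extra steps.

Let us review the earlier results. For $q=1$, Calvo-Andrade \cite{OM} proved that
$\cL_1(\bd,n)$ is a component, and Cukierman, Gargiulo Acea and Massri \cite{CGM}
proved that it is generically reduced. Mendson and Pereira \cite{MP} recovered
Calvo-Andrade's theorem through positive characteristic. The case $m=q+1$ is due to
Cukierman, Pereira and Vainsencher \cite{CPV}. Cerveau and Lins Neto \cite{CL}
showed by analytic methods that $\cL_q(\bd,n)$ is a component for every $q\le n-2$;
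their theorem does not address the scheme structure. Stability criteria in the
related moduli space of differential ideals appear in \cite{CM}. As far as we know,
generic reducedness had not been established in the generality of
Theorem \ref{main}.

Like \cite{CP,CPV,CGM,GA}, we show that the derivative of $\rho$ is surjective. In
\cite{GA} this takes seven steps. A tangent vector is decomposed by Saito's division
lemma on the triple intersections of the polar hypersurfaces, the coefficients are
compared on the quadruple intersections, and the pieces are glued. Here each
hypersurface $F_i=0$ is treated separately, and a single induction
(Lemma \ref{integration}) produces the variation of $F_i$. Nothing has to be glued,
and we need neither Saito's lemma nor the ideals of the strata. Apart from the basic
properties of residues, we quote only the two textbook facts (A) and (B) of
Section \ref{defs}.

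Several of the underlying ideas are known. Dividing the tangent equations by
$F_1\cdots F_m$ is done for $q=1$ in \cite{CGM}. Using a residue as a homotopy for a
twisted logarithmic differential is classical, see \cite[II.3]{DEL} and
\cite[\S2]{EV}; related exactness statements for several logarithmic forms are in
\cite[\S1]{R}. Our Step 2 is an instance of the principle that a leaf persists when
a first cohomology group of its normal bundle vanishes; see \cite{CF} and, for
algebraic leaves, \cite[\S4]{P}.

Section \ref{defs} describes the parametrization, the tangent space and the
derivative. Section \ref{stability} contains the main theorem and its proof.

\section{Definitions and preliminary facts.}\label{defs}

We use the following notation, for subsets $I,K\subset\{1,\dots,m\}$.
\begin{itemize}
\item $S_s$ is the space of homogeneous polynomials of degree $s$ on $\CC^{n+1}$
(zero if $s<0$). For $F_i\in S_{d_i}$ we put $F=F_1\cdots F_m$ and
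$\hat F_i=F/F_i$.
\item $e_1,\dots,e_m$ is the standard basis of $\CC^m$, $\CC^K$ is the span of the
$e_k$ with $k\in K$, and $\CC^K_\bd=\{u\in\CC^K:\sum d_ku_k=0\}$. We write
$\CC^m_\bd$ when $K=\{1,\dots,m\}$.
\item $X_I\subset\PP^n$ and $Y_I\subset\CC^{n+1}\setminus\{0\}$ are defined by
$F_i=0$ for $i\in I$. We abbreviate $I\cup\{k\}$ to $Ik$.
\item $\theta(u)=\sum u_i\,dF_i/F_i$ for $u\in\CC^m$. We extend $\theta$
multiplicatively to $\ext{}\CC^m$. All the forms $\theta(\mu)$ are closed, and they
descend to $\PP^n$ when $\mu\in\ext{}\CC^m_\bd$.
\item $\tau|_Y$ is the \emph{pull-back} of a form $\tau$ to a submanifold $Y$. A
form on a cone has degree $s$ if $x\mapsto tx$ multiplies it by $t^s$.
\end{itemize}

\subsection{Foliations, logarithmic forms and residues.}

Sections of $\Omega^q_{\PP^n}(d)$ are the polynomial $q$-forms of degree $d$ on
$\CC^{n+1}$ whose contraction with the radial field is zero. Among the classes
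$[\omega]\in\PP H^0(\PP^n,\Omega^q_{\PP^n}(d))$ with no zeros in codimension one,
the scheme $\cF_q(d,\PP^n)$ is cut out by
\begin{equation}\label{moduli}
i_v\omega\wedge\omega=0,\qquad i_v\omega\wedge d\omega=0
\qquad\text{for all } v\in\ext{q-1}\CC^{n+1}.
\end{equation}
For $q=2$ the first group of equations generates the same ideal as
$\omega\wedge\omega=0$.

We always assume \emph{simple normal crossings}: for every $I$, the $dF_i$ with
$i\in I$ are independent at each point of $Y_I$. Thus, for $|I|\le n$, $X_I$ is a
nonempty smooth complete intersection of dimension $n-|I|$. When this dimension is
positive:
\begin{itemize}
\item[(A)] $X_I$ is connected, and $S_s\to H^0(X_I,\cO_{X_I}(s))$ is onto for every
$s\in\ZZ$ \cite[III, Exercise 5.5]{H};
\item[(B)] $H^0(X_I,\Omega^p_{X_I})=0$ for $0<p<\dim X_I$, by the Lefschetz
hyperplane theorem \cite[\S3.1]{LA}.
\end{itemize}

We recall the basic properties of residues \cite[\S\S4.1--4.2]{PS}. A rational form
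$\tau$ is \emph{logarithmic along} a smooth hypersurface $H=(f=0)$ if $f\tau$ and
$df\wedge\tau$ have no pole along $H$. Equivalently,
$\tau=\frac{df}{f}\wedge\sigma+\sigma'$, where $\sigma$ and $\sigma'$ have no pole
along $H$. In that case $(f\tau)|_H=0$. The residue $\Res\tau=\sigma|_H$ vanishes
exactly when $\tau$ has no pole along $H$. It anticommutes with $d$, and with
multiplication by a $1$-form having no pole along $H$.

A form on $Y_I$ is called \emph{logarithmic} if it is regular outside the
hypersurfaces $Y_{Ik}$, $k\notin I$, and logarithmic along each of them. These forms
are the sections of a vector bundle, and the residue $\Res_k$ along $Y_{Ik}$ takes
them to logarithmic forms on $Y_{Ik}$. The same applies to $X_I$. If
$\mu\in\ext p\CC^m$ and $|I|=p$, the iterated residue of $\theta(\mu)$ along $Y_I$
is $\pm\mu_I$. Hence
\begin{equation}\label{injective}
\theta\text{ is injective on }\ext p\CC^m\text{ for }p\le n.
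\end{equation}

The next lemma is well known (for $\PP^n$ see \cite{GA} or \cite{CL}). We include
the usual induction for completeness.

\begin{lemma}\label{constant}
Let $I\cap K=\emptyset$ and $0\le p<\dim X_I$. Every logarithmic $p$-form $\beta$ on
$X_I$ with poles only along the $X_{Ik}$, $k\in K$, equals $\theta(\mu)|_{X_I}$ for
some $\mu\in\ext p\CC^K_\bd$.
\end{lemma}

\begin{proof}
We use induction on $|K|$. If $p=0$ or $K=\emptyset$, apply (A) or (B). Otherwise
pick $k\in K$. By induction $\Res_k\beta=\theta(\nu)|_{X_{Ik}}$ with
$\nu\in\ext{p-1}\CC_\bd^{K\setminus k}$. If $|K|\ge2$, choose $u\in\CC^K_\bd$ with
$u_k=1$. Then $\beta-\theta(u\wedge\nu)$ has no pole along $X_{Ik}$, and induction
applies to it. If $K=\{k\}$, then $\nu=0$: for $p\ge2$ because $\CC^\emptyset=0$,
and for $p=1$ by the residue theorem on a general curve section of $X_I$. So $\beta$
is regular, and it vanishes by (B).
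\end{proof}

\subsection{The parametrization and its general points.}

For $L\in\Gr(q,\CC^m_\bd)$, let $\lambda$ be a generator of $\ext qL$. The
parametrization is
\[
\rho:\Gr(q,\CC^m_\bd)\times\prod_{i=1}^m\PP S_{d_i}\dashrightarrow\cF_q(d,\PP^n),
\qquad (L,\underline F)\longmapsto[\omega],\quad \omega=F\,\theta(\lambda).
\]
To $L$ we attach the affine spaces
\[
A_i=\{u-e_i:\ u\in L,\ u_i=1\}\subset\{a\in\CC^m:a_i=0\},\qquad i=1,\dots,m.
\]

\begin{definition}\label{general}
Let $\cV_q(\bd)$ be the set of parameters $(L,\underline F)$ with simple normal
crossings such that
\begin{itemize}
\item[(N1)] for all $i\ne j$, some $a\in A_i$ has $a_j\ne1$;
\item[(N2)] no $A_i$ meets $\ZZ^m_{\le0}$.
\end{itemize}
\end{definition}

Condition (N1) says that the coordinates $u_1,\dots,u_m$ restrict to nonzero,
pairwise distinct linear forms on $L$. It implies $\dim A_i=q-1$.

\begin{proposition}\label{open}
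\textup{a)} The set $\cV_q(\bd)$ is open and nonempty.

\textup{b)} If $\bd$ is $2$-balanced, then $\cU_2(\bd)\subset\cV_2(\bd)$.

\textup{c)} The map $\rho$ is a morphism from $\cV_q(\bd)$ to $\cF_q(d,\PP^n)$.
\end{proposition}

\begin{proof}
a) Simple normal crossings is an open condition, satisfied by general polynomials.
The coordinates are nonzero and pairwise distinct on $\CC^m_\bd$, so (N1) holds on a
nonempty open set. Condition (N2) asks $L$ to avoid the vectors of $\CC^m_\bd$ with
one coordinate equal to $1$ and the others in $\ZZ_{\le0}$. There are finitely many
of these, and $q<\dim\CC^m_\bd$.

b) Since $\lambda_{ij}\ne0$, any two coordinates are independent on $L$. This gives
(N1). It also shows that a nonzero $u\in L$ has at most one vanishing coordinate. So
if $u_i=1$ and the other coordinates lie in $\ZZ_{\le0}$, then
$d_i=\sum_{k\ne i}|u_k|d_k\ge\sum_{k\ne i,j}d_k$ for some $j\ne i$. This contradicts
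the hypothesis on $\bd$.

c) The form $\omega$ is a product of rational $1$-forms and
$d\omega=\frac{dF}{F}\wedge\omega$, so \eqref{moduli} holds. We check that $\omega$
vanishes on no hypersurface. If $\lambda_I\ne0$, then $\omega$ is nonzero at a
general point of $X_I$. By (N1) every $i$ belongs to such an $I$, so $\omega$ does
not vanish on $X_i$. If $\omega$ vanished on another irreducible hypersurface $H$, so
would the section $\theta(\lambda)$ of the bundle of logarithmic $q$-forms. But $H$
meets $X_I$, where this section has the nowhere zero residue $\pm\lambda_I$.
\end{proof}

From now on we fix $(L,\underline F)\in\cV_q(\bd)$ and $\omega=F\theta(\lambda)$.

\subsection{The equations of the Zariski tangent space.}

We call $\alpha\in H^0(\PP^n,\Omega^q_{\PP^n}(d))$ a \emph{tangent vector} if
$\omega+\varepsilon\alpha$ satisfies \eqref{moduli} modulo $\varepsilon^2$. These
forms, taken modulo $\CC\omega$, make up the Zariski tangent space of
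$\cF_q(d,\PP^n)$ at $[\omega]$.

\begin{lemma}\label{tangent}
If $\alpha$ is a tangent vector and $\beta=\alpha/F$, then for all $u,u'\in L$
\[
\theta(u)\wedge\theta(u')\wedge\beta=0\qquad\text{and}\qquad
\theta(u)\wedge d\beta=0.
\]
\end{lemma}

\begin{proof}
The system \eqref{moduli} is preserved when a form is multiplied by a rational
function. So it holds modulo $\varepsilon^2$ for $\eta+\varepsilon\beta$, where
$\eta=\theta(\lambda)$. As $d\eta=0$, this reads
\[
i_v\eta\wedge\beta+i_v\beta\wedge\eta=0,\qquad i_v\eta\wedge d\beta=0.
\]
Multiply the first equation by $\theta(u')$, which kills $\eta$. The lemma follows,
because $\eta$ is nonzero and decomposable, so that each $\theta(u)$ is a
combination of the $i_v\eta$ with rational functions as coefficients.
\end{proof}

\subsection{The image of the derivative.}

Let $A\subset\CC^m$ be an affine subspace of dimension $p-1$, with affine basis
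$a^1,\dots,a^p$. For a homogeneous polynomial $G$ we define the $p$-form
\begin{align}
\Phi_A(G)&=\bigl(dG+G\,\theta(a^1)\bigr)\wedge\theta(a^2-a^1)\wedge\dots\wedge
\theta(a^p-a^1)\label{phi1}\\
&=G\,\Bigl(\frac{dG}{G}+\theta(a^1)\Bigr)\wedge\dots\wedge
\Bigl(\frac{dG}{G}+\theta(a^p)\Bigr)\qquad(G\ne0).\label{phi2}
\end{align}
For $p=0$ we take $A=\emptyset$ and $\Phi_\emptyset(G)=G$. By \eqref{phi1},
$\Phi_A(G)$ is logarithmic and linear in $G$. By \eqref{phi2}, a change of affine
basis only multiplies $\Phi_A$ by a nonzero constant, which will not matter. In
particular any $a\in A$ can serve as $a^1$ in \eqref{phi1}. Since the operator
$d+\theta(a)\wedge{}$ has square zero, $\tau=\Phi_A(G)$ solves
\begin{equation}\label{closed}
d\tau+\theta(a)\wedge\tau=0\qquad\text{for all }a\in A.
\end{equation}

\begin{lemma}\label{image}
The image of $d\rho$ at $(L,\underline F)$ is spanned by the classes of the tangent
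vectors
\[
\hat F_i\,\Phi_{A_i}(G)\quad(G\in S_{d_i},\ 1\le i\le m),\qquad
F\,\theta(\mu)\quad\bigl(\mu\in(\ext{q-1}L)\wedge\CC^m_\bd\bigr).
\]
\end{lemma}

\begin{proof}
If $a^1,\dots,a^q$ is an affine basis of $A_i$, the vectors $e_i+a^r$ form a basis
of $L$. By \eqref{phi2}, $\omega=\hat F_i\,\Phi_{A_i}(F_i)$ up to a nonzero
constant. Neither $\hat F_i$ nor the linear operator $\Phi_{A_i}$ involves $F_i$, so
varying $F_i$ gives the first family. Varying a basis of $L$ gives the second.
\end{proof}

\section{Infinitesimal stability of logarithmic $q$-forms.}\label{stability}

\subsection{Main results.}

\begin{theorem}\label{main}
Let $1\le q\le n-2$ and $m\ge q+2$, and let $\bd$ be any vector of $m$ positive
degrees. Then $\cL_q(\bd,n)$ is an irreducible component of $\cF_q(d,\PP^n)$. This
scheme is smooth at every point of $\rho(\cV_q(\bd))$, and so it is generically
reduced along the component.
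\end{theorem}

By Proposition \ref{open} b), this contains Theorem \ref{thmGA}. It is deduced from
the next statement by a standard argument.

\begin{proposition}\label{surjective}
At every point of $\cV_q(\bd)$, the derivative of $\rho$ maps onto the Zariski
tangent space of $\cF_q(d,\PP^n)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\in\cV_q(\bd)$. Embed a neighbourhood $M$ of $\rho(x)$ in $\cF_q(d,\PP^n)$ as
a closed subscheme of a smooth variety $N$ with the same tangent space at $\rho(x)$.
By Proposition \ref{surjective}, the map $\rho^{-1}(M)\to N$ of smooth varieties is
a submersion at $x$. Its image, which lies in $M$, therefore contains an open
neighbourhood $W$ of $\rho(x)$ in $N$. As $N$ is reduced, $M$ and $N$ agree as
schemes on $W$. Thus $\cF_q(d,\PP^n)$ is smooth at $\rho(x)$. The irreducible closed
set $\cL_q(\bd,n)$ contains the open set $W$, so it is a component.
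\end{proof}

\subsection{Surjectivity of the derivative.}

\subsubsection{Two lemmas.}

In both lemmas, $K$ is the complement of $I$ in $\{1,\dots,m\}$.

\begin{lemma}[Pole Lemma]\label{pole}
Let $k\in K$, and let $\tau$ be a rational form on $Y_I$ with no pole along
$Y_{Ik}$. If $d\tau+\theta(a)\wedge\tau=0$ for some $a\in\CC^K$ with $a_k\ne0$, then
$\tau/F_k$ is logarithmic along $Y_{Ik}$.
\end{lemma}

\begin{proof}
The form $a_k\,dF_k\wedge(\tau/F_k)=-d\tau-\theta(a-a_ke_k)\wedge\tau$ has no pole
along $Y_{Ik}$.
\end{proof}

\begin{lemma}[Integration Lemma]\label{integration}
Let $0\le p<\dim X_I$, and let $A\subset\CC^K$ be an affine subspace of dimension
$p-1$ that does not meet $\ZZ^m_{\le0}$. Let $\tau$ be a logarithmic $p$-form of
degree $s$ on $Y_I$ satisfying \eqref{closed}. Then $\tau=\Phi_A(G)|_{Y_I}$ for some
$G\in S_s$.
\end{lemma}

\begin{proof}
We use induction on $p$. For $p=0$, $\tau$ is a section of $\cO_{X_I}(s)$ and the
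statement is (A). For fixed $p\ge1$ and $I$ we use induction on $s$, for all $A$ at
once. The logarithmic $p$-forms of degree $s$ on $Y_I$ are the sections of $E(s)$,
for a fixed vector bundle $E$ on $X_I=Y_I/\CC^*$. They vanish for $s\ll0$, which
starts this induction.

Choose $k\in K$ such that $A'=A\cap\{a_k=0\}$ has dimension $p-2$. If $p\ge2$, any
coordinate that is not constant on $A$ will do. If $p=1$, then $A$ is a point other
than the origin; we take one of its nonzero coordinates, and $A'=\emptyset$. Choose
the affine basis of $A$ with $a^2,\dots,a^p\in A'$, so that $a^1_k\ne0$. Then
$\Phi_A(G)$ equals $dG+G\theta(a^1)$ if $p=1$, and
$\theta(a^1-a^2)\wedge\Phi_{A'}(G)$ if $p\ge2$. In both cases
\[
\Res_k\bigl(\Phi_A(G)|_{Y_I}\bigr)=a^1_k\,\Phi_{A'}(G)|_{Y_{Ik}}.
\]

For $a\in A'$ the form $\theta(a)$ has no pole along $Y_{Ik}$. Taking residues in
\eqref{closed}, we see that $\Res_k\tau$ satisfies \eqref{closed} on $Y_{Ik}$, with
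$A'$ in place of $A$. By induction on $p$ and the last formula, there is
$G_1\in S_s$ such that $\tau-\Phi_A(G_1)|_{Y_I}$ has zero residue, and hence no
pole, along $Y_{Ik}$.

This difference still satisfies \eqref{closed}. Lemma \ref{pole}, with $a=a^1$,
gives
\[
\tau-\Phi_A(G_1)|_{Y_I}=F_k\,\tau',
\]
where $\tau'$ is logarithmic of degree $s-d_k$. By the Leibniz rule, $\tau'$
satisfies \eqref{closed} for the affine space $A+e_k$, which again does not meet
$\ZZ^m_{\le0}$. By induction on $s$, $\tau'=\Phi_{A+e_k}(G_2)|_{Y_I}$ with
$G_2\in S_{s-d_k}$, where we use the affine basis $a^r+e_k$. Finally,
$F_k\,\Phi_{A+e_k}(G_2)=\Phi_A(F_kG_2)$ by \eqref{phi2}, so we may take
$G=G_1+F_kG_2$.
\end{proof}

\subsubsection{Proof of Proposition \ref{surjective}. Steps 1 to 3.}

Fix a tangent vector $\alpha$ at $\omega$.

\begin{proposition}[Step 1]\label{step1}
For each $i$, the $q$-form $\tau_i=(\alpha/\hat F_i)|_{Y_i}$ satisfies
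\eqref{closed} with $A=A_i$, and it is logarithmic.
\end{proposition}

\begin{proof}
Put $\gamma=\alpha/\hat F_i$. Let $a\in A_i$ and $u=e_i+a\in L$. From
$\theta(u)\wedge\theta(u)=0$ we get
$-\theta(u)\wedge dF_i/F_i=\theta(u)\wedge\theta(a)$. So Lemma \ref{tangent} gives
\[
0=F_i^2\,\theta(u)\wedge d(\gamma/F_i)
=\bigl(dF_i+F_i\,\theta(a)\bigr)\wedge\bigl(d\gamma+\theta(a)\wedge\gamma\bigr).
\]
Neither $\gamma$ nor $\theta(a)$ has a pole along $Y_i$. Hence
$dF_i\wedge(d\gamma+\theta(a)\wedge\gamma)$ vanishes at a general point of $Y_i$,
which means that $d\tau_i+\theta(a)\wedge\tau_i=0$.

Now let $j\ne i$, and use (N1) to choose $a\in A_i$ with $a_j\ne1$. The form
$F_j\tau_i$ has no pole along $Y_{ij}$, and it is killed by
$d+\theta(a-e_j)\wedge{}$. By Lemma \ref{pole}, $\tau_i$ is logarithmic along
$Y_{ij}$. It has no poles outside these hypersurfaces.
\end{proof}

\begin{proposition}[Step 2]\label{step2}
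There are $G_i\in S_{d_i}$ and $\mu\in\ext q\CC^m_\bd$ such that
\[
\alpha=\sum_{i=1}^m\hat F_i\,\Phi_{A_i}(G_i)+F\,\theta(\mu).
\]
\end{proposition}

\begin{proof}
The form $\tau_i$ has degree $d_i$, and $q<n-1=\dim X_i$. By Step 1 and (N2),
Lemma \ref{integration} gives $G_i\in S_{d_i}$ with
$\tau_i=\Phi_{A_i}(G_i)|_{Y_i}$. So the tangent vector
$\alpha_i=\hat F_i\,\Phi_{A_i}(G_i)$ satisfies $\alpha_i|_{Y_i}=\alpha|_{Y_i}$. For
$j\ne i$ it is $F_j$ times a logarithmic form, so $\alpha_i|_{Y_j}=0$.

Therefore $\alpha_0=\alpha-\sum_i\alpha_i$ pulls back to zero on every $Y_i$. In
other words, $F_i$ divides $dF_i\wedge\alpha_0$ for every $i$. This says that
$\alpha_0/F$, which is a rational $q$-form on $\PP^n$, is logarithmic. By
Lemma \ref{constant} it equals $\theta(\mu)$ for some $\mu\in\ext q\CC^m_\bd$.
\end{proof}

\begin{proposition}[Step 3]\label{step3}
The vector $\mu$ lies in $(\ext{q-1}L)\wedge\CC^m_\bd$.
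\end{proposition}

\begin{proof}
Since $\alpha_0=F\theta(\mu)$ is a tangent vector, Lemma \ref{tangent} gives
$\theta(u\wedge u'\wedge\mu)=0$ for all $u,u'\in L$. As $q+2\le n$, it follows from
\eqref{injective} that $u\wedge u'\wedge\mu=0$. Expand $\mu$ using a basis of
$\CC^m_\bd$ that extends a basis $u^1,\dots,u^q$ of $L$. The last equations say that
no monomial of $\mu$ omits two of the vectors $u^r$, which is the claim.
\end{proof}

By Steps 2 and 3 and Lemma \ref{image}, the class of $\alpha$ lies in the image of
$d\rho$. This proves Proposition \ref{surjective}, and with it Theorems \ref{main}
and \ref{thmGA}. \qed

\begin{remark}
The $2$-balanced hypothesis was used only in Proposition \ref{open} b), to ensure
that (N2) holds at \emph{every} point of $\cU_2(\bd)$. The conditions
$\lambda_{ij}-\lambda_{ik}\pm\lambda_{jk}\ne0$ were not used at all.
\end{remark}

\begin{thebibliography}{99}

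\bibitem{OM}
Calvo-Andrade, O. \emph{Irreducible components of the space of holomorphic
foliations.} Math. Ann. 299 (1994), pp. 751--767.

\bibitem{CL}
Cerveau, D. \& Lins Neto, A. \emph{Logarithmic foliations.} Ann. Fac. Sci. Toulouse
Math. (6) 30 (2021), pp. 561--618.

\bibitem{CF}
Crainic, M. \& Fernandes, R. L. \emph{Stability of symplectic leaves.} Invent. Math.
180 (2010), pp. 481--533.

\bibitem{CGM}
Cukierman, F., Gargiulo Acea, J. \& Massri, C. \emph{Stability of logarithmic
differential one-forms.} Trans. Amer. Math. Soc. 371 (2019), pp. 6289--6308.

\bibitem{CM}
Cukierman, F. \& Massri, C. \emph{Deformations of exterior differential ideals and
applications.} arXiv:2404.06554.

\bibitem{CP}
Cukierman, F. \& Pereira, J. V. \emph{Stability of holomorphic foliations with split
tangent sheaf.} Amer. J. Math. 130 (2008), pp. 413--439.

\bibitem{CPV}
Cukierman, F., Pereira, J. V. \& Vainsencher, I. \emph{Stability of foliations
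induced by rational maps.} Ann. Fac. Sci. Toulouse Math. (6) 18 (2009),
pp. 685--715.

\bibitem{DEL}
Deligne, P. \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers.}
Lecture Notes in Mathematics 163. Springer (1970).

\bibitem{EV}
Esnault, H. \& Viehweg, E. \emph{Lectures on vanishing theorems.} DMV Seminar 20.
Birkh\"auser (1992).

\bibitem{GA}
Gargiulo Acea, J. \emph{Logarithmic forms and singular projective foliations.} Ann.
Inst. Fourier 70 (2020), pp. 171--203. arXiv:1803.05955.

\bibitem{H}
Hartshorne, R. \emph{Algebraic geometry.} Graduate Texts in Mathematics 52. Springer
(1977).

\bibitem{LA}
Lazarsfeld, R. \emph{Positivity in algebraic geometry I.} Springer (2004).

\bibitem{MP}
Mendson, W. \& Pereira, J. V. \emph{The space of foliations on projective spaces in
positive characteristic.} arXiv:2504.12910.

\bibitem{P}
Perrella, P. \emph{Deformations of pullback foliations.} arXiv:2412.19968.

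\bibitem{PS}
Peters, C. \& Steenbrink, J. \emph{Mixed Hodge structures.} Springer (2008).

\bibitem{R}
Ran, Z. \emph{Differential complexes and Hodge theory on log-symplectic manifolds.}
arXiv:1710.11179.

\end{thebibliography}
\end{document}
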